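# Energy spectrum of interacting quantum gas: convergent cluster expansion with vanishing error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $n$-th energy eigenvalue of $N$ interacting bosons or fermions in a periodic box, at fixed low density and fixed entropy per particle. The eigenvalue, which is of order $N$, is expressed through a convergent series in the quantum virial coefficients. We prove that the absolute error is $O(N^{-1/5+\epsilon})$ for each individual level. The result holds for stable finite-range pair potentials of any strength, with or without a hard core. The soft-sphere gas is treated as an example.

## 1. Introduction

The energy levels $E_1\le E_2\le\cdots$ of a gas are defined by
$$H\psi_n=E_n\psi_n, \tag{1.1}$$
and they determine the partition function
$$Z_N(\beta)=\sum_n e^{-\beta E_n}. \tag{1.2}$$
Li, Li, Chen, Li and Dai [1], building on Refs. [2,3], proposed to recover $E_n$ from the cluster expansion of $Z_N$. They truncated the classical expansion after three-particle clusters, inverted the Laplace transform term by term, and obtained a series for $E_n$ in powers of $n^{-2/3N}$. That calculation is formal. It has no error estimate and omits exchange and diffraction effects. Its truncation is also uncontrolled at fixed density, since the first correction to $Z_N$ has relative size proportional to $N^2/V$.

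Summing the full quantum expansion does not by itself solve the problem. A cluster expansion controls $Z_N$ near the real $\beta$ axis, so it describes the spectrum only after smoothing over an energy interval of fixed width. It cannot tell whether the levels inside that interval are spread out or bunched together. Bunching does occur in lattice systems such as the Ising model, whose energies are multiples of a fixed constant. Tasaki [4] discusses this obstruction.

In this paper we show that momentum conservation excludes such bunching in a dilute gas, and we prove
$$E_n=Ne+T\ln\frac{2\pi NT}{v\sqrt{e_{ss}e_{vv}-e_{sv}^2}}+O(N^{-1/5+\epsilon}). \tag{1.3}$$
Here $s=N^{-1}\ln n$, $v=V/N$, $e(s,v)$ is an explicit convergent series, subscripts denote derivatives, and $T=e_s$. No average over levels or potentials is taken. The precise statement is in section 6.

The saddle-point approximation for level densities goes back to Darwin and Fowler [5] and Bethe [6], and Eq. (1.3) has the form which it predicts. Ideal gases can be treated by local limit theorems [7] and by combinatorics [8]. For interacting gases, the smoothed level density has been approximated by quantum cluster expansions [9], and the thermodynamic limit of the entropy [10] determines $E_n$ up to $o(N)$. For quantum lattice systems there are finite-size results on the equivalence of ensembles [4,11,12] and a Berry–Esseen theorem [13], which resolves energy windows whose width is a power of $\ln N$. We know of no earlier proof which locates the levels of an interacting continuum gas, at positive density and entropy, with an error tending to zero.

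Our tools include the loop representation of quantum gases [14,15] and the polymer expansion [16]. The relation between center-of-mass motion and winding is familiar from Ref. [17]. Deriving spectral information from a sum rule and the antisymmetry of energy differences is an idea of Harrell and Stubbe [18].

Section 2 describes the model and the scheme. Section 3 gives the cluster expansion of the partition function, and section 4 that of the transitions induced by density waves. The counting function is obtained in section 5 and the eigenvalues in section 6. Section 7 treats soft spheres, and section 8 concludes.

## 2. Energy spectrum of interacting quantum gas: scheme

### 2.1. Model

We set $\hbar=k_B=1$ and take the particle mass to be $1/2$, so the thermal wavelength is $\lambda=(4\pi\beta)^{1/2}$. The particles move on a cubic torus of volume $V=L^3$, with
$$H=-\sum_{i=1}^N\nabla_i^2+\sum_{i<j}u(x_i-x_j). \tag{2.1}$$
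The wave functions are symmetric ($\varsigma=1$) or antisymmetric ($\varsigma=-1$). We make three assumptions.

1. The potential is even, measurable and of finite range. The unit of length is chosen so that $u(x)=0$ for $|x|\ge1$.
2. It is bounded, except possibly for a hard core $|x|\le r_0<1$, where the wave function vanishes.
3. It is stable: $\sum_{i<j}u(x_i-x_j)\ge-B_0N$ for all $N$ and all configurations in $\mathbb R^3$.

Periodic repetition of a configuration shows that stability also holds on the torus.

Throughout, $\beta$ lies in a compact interval $I\subset(0,\infty)$ and $L$ is large. The letters $C$ and $c$ denote positive constants independent of $N$, $V$ and the energy.

### 2.2. Equation of energy spectrum

The spectral counting function is
$$\Omega(E)=\#\{j:E_j\le E\}. \tag{2.2}$$
If $\Omega(E')<n\le\Omega(E'')$, then $E'<E_n\le E''$. We therefore need $\Omega$ with a small relative error, and we obtain it in three steps.

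*Smoothed counting function.* A cluster expansion at complex temperature gives $e^{-\beta E}\Omega(E)$ averaged over a fixed energy scale.

*Transitions between levels.* A long density wave connects eigenstates of nearly equal energy. A second cluster expansion shows that the drift and the spread of these transitions are almost the same for nearly all eigenstates.

*Removal of the smoothing.* The transition weights are symmetric, so drift and diffusion across any energy must balance. This forces $e^{-\beta E}\Omega(E)$ to be almost constant on the smoothing scale.

## 3. Cluster expansion of partition function

### 3.1. Loop representation

The Feynman–Kac formula [14,15] expresses $\Xi=\sum_{N'}z^{N'}Z_{N'}$ as
$$\Xi=\sum_{r\ge0}\frac1{r!}\int\nu(d\gamma_1)\cdots\nu(d\gamma_r)\,e^{-\mathcal U},\qquad \nu=\sum_{\ell\ge1}\frac{\varsigma^{\ell-1}z^\ell}{\ell}\int dx\,\mathsf W_x^{\ell\beta}. \tag{3.1}$$
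Here $\mathsf W_x^{t}$ is the unnormalized measure of closed Brownian paths on the torus, with generator $\nabla^2$, base point $x$ and duration $t$. A loop of duration $\ell\beta$ consists of $\ell$ legs $x(\tau)$, $0\le\tau\le\beta$. The quantity $\mathcal U$ is the time integral of the interaction between all pairs of legs, and is infinite if a hard core is touched. Stability gives $e^{-\mathcal U}\le\prod_i e^{\beta B_0\ell_i}$.

Displacements along a path are always measured after lifting it to $\mathbb R^3$. Let $\kappa$ be the smallest number of consecutive pieces of diameter at most $1$ into which a loop can be cut, and define its size by $|\gamma|=\ell+\kappa$.

This size has all exponential moments. To see this, fix $\theta>0$ and let $\tau_1$ be the exit time of Brownian motion from a ball of radius $1/2$. Choose $a_0$ so large that the mean of $e^{-a_0\tau_1}$ is at most $e^{-2\theta-1}$. By the strong Markov property, a free path of duration $t$ has $\kappa>r$ with probability at most $e^{a_0t-(2\theta+1)r}$. The mean of $e^{2\theta\kappa}$ is therefore at most $Ce^{a_0t}$.

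Now cut a loop into two halves and use $e^{\theta\kappa}\le\frac12(e^{2\theta\kappa_1}+e^{2\theta\kappa_2})$. In each term the other half integrates to a heat kernel at time at least $\beta/2$, which is bounded. Hence
$$\int\mathsf W_x^{\ell\beta}(d\gamma)\,e^{\theta|\gamma|}\le C_\theta^{\,\ell}. \tag{3.2}$$

We also allow a source in Eq. (3.1), replacing $\nu$ by $e^{\phi}\nu$. Here $\phi$ is a complex function of the loop with $|\phi(\gamma)|\le|\gamma|$.

### 3.2. Convergence at complex temperature

Divide the torus into closed cubic cells of side $a=L/\lfloor L\rfloor\in[1,2]$. Two cells are adjacent if they intersect. A loop meets a connected set of at most $27|\gamma|$ cells, and particles in disjoint cells do not interact.

For a set $A$ of cells, let $\Xi_A$ be the part of Eq. (3.1) in which no loop meets a cell outside $A$. Then
$$w(A)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\,\Xi_{A'} \tag{3.3}$$
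is the part in which the loops meet exactly the cells of $A$. It factorizes over the connected components of $A$. Consequently
$$\Xi=\sum_{\{A_i\}}\prod_i w(A_i), \tag{3.4}$$
where the sum runs over families of connected sets which do not touch one another.

Every configuration contributing to $w(A)$ has $|A|\le27\sum_i|\gamma_i|$. By Eq. (3.2), there is $z_*(\theta)>0$ such that, for $|z|\le z_*$,
$$|w(A)|\le e^{-\theta|A|}\exp\int_{\gamma\text{ in }A}|\nu|(d\gamma)\,e^{(27\theta+1+\beta B_0)|\gamma|}\le e^{-(\theta-1)|A|}. \tag{3.5}$$
The same estimate gives $|\Xi_A|\le e^{|A|}$. We take these bounds on a compact interval $I'$ whose interior contains $I$.

For $\phi=0$ we continue to complex $\beta$. In this case $\Xi_A$ is the grand partition function with Dirichlet conditions on the interior of the union of the cells of $A$. It is analytic in $\beta$, and its trace representation gives
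$$|\Xi_A(\beta,z)|\le\Xi_A(\operatorname{Re}\beta,|z|)\le e^{|A|}.$$
Thus $|w(A)|\le(2e)^{|A|}$ whenever $\operatorname{Re}\beta\in I'$.

Apply the maximum principle to the subharmonic function $\ln|w(A)|$ in the rectangles $I'\pm i[0,1]$. In a complex neighborhood $\mathcal G$ of $I$, the real side has harmonic measure at least $1/2$. Combining the two bounds, we get
$$|w(A)|\le e^{-(\theta-3)|A|/2},\qquad\beta\in\mathcal G. \tag{3.6}$$
Equation (3.4) holds in $\mathcal G$ by analytic continuation.

We use the Kotecký–Preiss theorem [16] in the following form. Suppose that, for every connected $A$,
$$\sum_{A'\text{ connected, touching }A}|w(A')|\,e^{(1+\alpha)|A'|}\le|A|.$$
Then $\Xi\ne0$ and
$$\ln\Xi=\sum_{X\text{ connected}}W(X),\qquad |W(X)|\le e^{-\alpha|X|}, \tag{3.7}$$
where $W(X)$ is an analytic function of the weights $w(A)$ with $A\subset X$.

At most $C^r$ connected sets of $r$ cells contain a given cell. We can therefore fix $\alpha$ so that $\sum_{X\ni\text{cell}}e^{-(\alpha-1)|X|}\le1$, and then fix $\theta$ so that the hypothesis holds. This proves Eq. (3.7) both for real $\beta$ with a source and for $\beta\in\mathcal G$ without one.

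Call $X$ *small* if $|X|<L/8$. A small set can be unfolded into $\mathbb R^3$, and no loop inside it winds around the torus. The remaining sets contribute $O(e^{-cL})$ in total. For $\phi=0$, define $p=a^{-3}\sum_{X\ni\text{cell}}W(X)/|X|$, with the sum taken in $\mathbb R^3$. We obtain
$$\boxed{\ln\Xi=Vp(\beta,z)+O(e^{-cL}),\qquad p=\lambda^{-3}\sum_{l\ge1}b_l(\beta)z^l,} \tag{3.8}$$
with $p$ analytic and bounded for $\beta\in\mathcal G$, $|z|<z_*$.

The function $p$ does not depend on $a$. Indeed, the same expansion shows that it is the limit of $V^{-1}\ln\Xi$ for Dirichlet cubes made of cells, and for real $\beta$ and $z>0$ the Dirichlet partition function increases with the side of the cube. Thus $p/\beta$ is the pressure, and the $b_l$ are the usual quantum cluster coefficients, with $b_1=1$.

### 3.3. Smoothed counting function

There are $t_0,z_0>0$ such that
$$\operatorname{Re}p(\beta+it,ze^{i\vartheta})\le p(\beta,z)-cz(t^2+\vartheta^2) \tag{3.9}$$
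for $\beta\in I$, $0<z\le z_0$, $|t|\le t_0$ and $|\vartheta|\le\pi$. For the term $l=1$ this follows from its real part,
$$z\lambda^{-3}(1+t^2/\beta^2)^{-3/4}\cos\left(\vartheta-\tfrac32\arctan(t/\beta)\right).$$
The real part of the remainder has zero gradient at $t=\vartheta=0$ and second derivatives $O(z^2)$, so it is absorbed when $z_0$ is small.

From now on $z\in[z_1,z_0]$ for some fixed $z_1>0$, and
$$N=Vz\,\partial_zp,\qquad \bar E=-V\partial_\beta p. \tag{3.10}$$
In particular $N\asymp V$. Let $\mathcal D$ be the determinant of the Hessian of $p$ in the variables $(\beta,\ln z)$. By Eq. (3.9), this Hessian is uniformly positive definite. Define
$$\mathcal N_E=2\pi V\sqrt{\mathcal D}\,z^Ne^{-Vp-\beta E},\qquad F(E)=\beta\,\mathcal N_E\,\Omega(E). \tag{3.11}$$

Choose a Schwartz function $\varphi\ge0$ of integral one, positive on $[-1,1]$, whose Fourier transform $\hat\varphi$ is supported in $[-t_0,t_0]$. The Laplace transform of $\Omega$ is $Z_N(\beta)/\beta$. Fourier inversion in $E$ and Cauchy's formula in $z$ give
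$$(F*\varphi)(E)=\frac{V\sqrt{\mathcal D}}{2\pi}\int dt\int_{-\pi}^{\pi}d\vartheta\,\frac{\beta\hat\varphi(t)}{\beta+it}\,e^{itE-iN\vartheta-Vp}\,\Xi(\beta+it,ze^{i\vartheta}). \tag{3.12}$$

By Eqs. (3.8) and (3.9), the integrand is bounded by $Ce^{-cV(t^2+\vartheta^2)}$. Hence $F*\varphi\le C$ everywhere. Since $\Omega$ is nondecreasing, $F(E')\ge e^{-\beta}F(E)$ for $E\le E'\le E+1$, so $F$ is bounded as well.

Next expand the exponent at $t=\vartheta=0$. By Eq. (3.10), its linear part is $it(E-\bar E)$. The Gaussian integral cancels the prefactor, leaving $1+O((E-\bar E)^2/V)$. The cubic terms and the variation of the amplitude contribute $O(V^{-1/2})$. Therefore
$$\boxed{\sup_EF(E)\le C,\qquad (F*\varphi)(E)=1+O(N^{-1/2})\quad\text{for }|E-\bar E|\le N^{1/4}.} \tag{3.13}$$

## 4. Cluster expansion of density transitions

### 4.1. Transition moments

Put $k=V^{-1/5}$ and
$$Q=\{q\in(2\pi/L)\mathbb Z^3:\ k\le|q|\le2k\},\qquad M=|Q|\asymp Vk^3=k^{-2}.$$
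Let $\rho_q=\sum_ie^{iq\cdot x_i}$. In every particle-number sector choose an orthonormal eigenbasis, and define
$$K_{jl}=\frac1{MN}\sum_{q\in Q}\frac{|(\psi_l,\rho_q\psi_j)|^2}{q^2},\qquad \omega_{jl}=E_l-E_j. \tag{4.1}$$
The normalizing number $N$ is that of Eq. (3.10) in all sectors. Since $Q=-Q$, we have $K_{jl}=K_{lj}\ge0$.

Fix an even integer $m$, on which constants may now depend, and put $h=\beta/(8m)$. We study
$$S_r(j)=\sum_lK_{jl}\,y_{jl}^{\,r},\qquad y_{jl}=1-e^{-h\omega_{jl}},\qquad r=1,2,4. \tag{4.2}$$
Brackets $\langle\cdot\rangle$ denote the grand canonical average over eigenstates.

Let $U=e^{-hH}$. Define $\mathcal O_1,\mathcal O_2,\mathcal O_4$ by applying $(MN)^{-1}\sum_{q\in Q}q^{-2}$ to the self-adjoint operators
$$\tfrac12[\rho_{-q},[\rho_q,U]],\qquad [\rho_q,U]^\dagger[\rho_q,U],\qquad [[\rho_q,U],U]^\dagger[[\rho_q,U],U],$$
respectively. Their diagonal elements are $(\mathcal O_r)_{jj}=e^{-rhE_j}S_r(j)$.

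In the path integral write $\rho_q(\tau)=\sum_{\rm legs}e^{iq\cdot x(\tau)}$. The operator $\mathcal O_r$ is the propagator on $[0,rh]$ with the insertion
$$\Phi_r=\frac1{MN}\sum_{q\in Q}\frac{\Delta_{-q}\Delta'_q}{q^2}, \tag{4.3}$$
where the factors are as follows.

| $r$ | $\Delta_q$ | $\Delta'_q$ |
|---|---|---|
| 1 | $\frac12[\rho_q(0)-\rho_q(h)]$ | $\rho_q(0)-\rho_q(h)$ |
| 2 | $\rho_q(h)-\rho_q(0)$ | $\rho_q(h)-\rho_q(2h)$ |
| 4 | $\rho_q(2h)-2\rho_q(h)+\rho_q(0)$ | $\rho_q(2h)-2\rho_q(3h)+\rho_q(4h)$ |

For real $b$, the self-adjoint operator
$$\mathcal Y=U^{(8-r)/2}(\mathcal O_r-bU^r)U^{(8-r)/2}$$
has diagonal elements $e^{-\beta E_j/m}(S_r(j)-b)$. Since $m$ is even, Jensen's inequality gives $\sum_j\mathcal Y_{jj}^m\le\operatorname{tr}\mathcal Y^m$. Summing over sectors, we get
$$\langle(S_r-b)^m\rangle\le\mathbb E\prod_{i=0}^{m-1}(\Phi_r^{(i)}-b). \tag{4.4}$$
Here $\Phi_r^{(i)}$ is $\Phi_r$ shifted in time by $8hi$, and $\mathbb E$ is the normalized loop integral (3.1). Cyclicity of the trace gives $\mathbb E\Phi_r^{(i)}=\langle S_r\rangle$. For fermions $\mathbb E$ is a signed measure. We never use its positivity.

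### 4.2. Cumulants of density increments

Every factor $\Delta$ or $\Delta'$ in Eq. (4.4) is an *increment*
$$\Delta_q=\sum_ic_i\rho_q(\tau_i),\qquad\sum_ic_i=0,\qquad\sum_i|c_i|\le4.$$
It is a sum over loops of a function $\phi_q(\gamma)$ with $|\phi_q(\gamma)|\le C|q|\,|\gamma|$.

Joint cumulants of such sums are derivatives of Eq. (3.7) with respect to the source. Let $\|\phi\|_X$ be the supremum of $|\phi(\gamma)|/|\gamma|$ over loops in $X$. Cauchy's estimate bounds the derivatives at zero source:
$$|W_X^{(r)}(\phi_1,\dots,\phi_r)|\le r^re^{-\alpha|X|}\prod_i\|\phi_i\|_X. \tag{4.5}$$
Summing over $X$, we find for any $r$ increments with momenta in $Q$
$$|\operatorname{cum}(\Delta_{q_1},\dots,\Delta_{q_r})|\le C_rVk^r. \tag{4.6}$$
By translation invariance, this cumulant vanishes unless $\sum_iq_i=0$. In particular $\mathbb E\Delta_q=0$.

We need the second cumulant more precisely. Define
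$$\mathbf Y=\sum_{\rm legs}\sum_ic_i\,x(\tau_i)=\sum_{\rm loops}\mathbf y(\gamma).$$
This vector does not depend on how the legs are lifted, and $|\mathbf y(\gamma)|\le C|\gamma|$. Define $\mathbf Y'$ and $\mathbf y'$ in the same way from a second increment $\Delta'_q$.

For small $X$, unfold $X$ and move the origin into it. The resulting phases cancel in $W_X^{(2)}(\phi_{-q},\phi'_q)$. All positions are then $O(|X|)$, so Taylor expansion and Eq. (4.5) give
$$W_X^{(2)}(\phi_{-q},\phi'_q)=W_X^{(2)}(q\cdot\mathbf y,q\cdot\mathbf y')+(\text{cubic form in }q)+O(k^4|X|^6e^{-\alpha|X|}).$$
The sets which are not small contribute $O(e^{-cL})$. By inversion symmetry, $\mathbb E\mathbf Y=0$ and $\mathbb E\Delta_{-q}\Delta'_q$ is even in $q$. Averaging over $\pm q$ removes the cubic terms and leaves
$$\mathbb E\,\Delta_{-q}\Delta'_q=\mathbb E\,(q\cdot\mathbf Y)(q\cdot\mathbf Y')+O(Vk^4). \tag{4.7}$$

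Momentum conservation now enters. In the $N'$-particle path integral, fix the initial points, the permutation and the winding vectors. Before the factor $e^{-\mathcal U}$ is included, the lifted legs are independent Brownian bridges. Their center of mass is independent of their differences, and $\mathcal U$ depends only on the differences. Hence, in the interacting gas too,
$$\sum_{\rm legs}[x(\tau)-x(0)]=\frac\tau\beta\mathbf R+\sqrt{N'}\,\mathbf b(\tau).$$
Here $\mathbf R\in L\mathbb Z^3$ is the total winding, and $\mathbf b$ is an independent centered Brownian bridge. Each of its components has covariance $2G$, where
$$G(\tau,\tau')=\min(\tau,\tau')-\tau\tau'/\beta.$$

The winding of a loop is bounded by $|\gamma|$ and vanishes inside small sets. Equation (4.5) therefore gives $\mathbb E(q\cdot\mathbf R)^2=O(e^{-cL})$. Also $\mathbb EN'=N+O(e^{-cL})$ by Eq. (3.8). Thus
$$\mathbb E\,\Delta_{-q}\Delta'_q=2Nq^2\sum_{i,i'}c_ic'_{i'}G(\tau_i,\tau'_{i'})+O(Vk^4). \tag{4.8}$$

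Substituting the first two rows of the table, we obtain
$$\langle S_1\rangle=h-\frac{h^2}\beta+O(k^2),\qquad\langle S_2\rangle=\frac{2h^2}\beta+O(k^2). \tag{4.9}$$
Moreover, $G$ is affine in each variable on the region $\tau\le\tau'$. For two second differences on nonoverlapping time intervals, the main term of Eq. (4.8) therefore vanishes, and their covariance is $O(Vk^4)$.

### 4.3. Fluctuations between eigenstates

*The cases $r=1,2$.* Take $b=\langle S_r\rangle$ in Eq. (4.4) and expand in cumulants. The result is a sum over partitions of the $2m$ increments into blocks. Blocks of one element vanish. The subtraction of $b$ removes every partition in which some block is exactly the pair belonging to one factor $\Phi_r^{(i)}$.

Associate with each remaining partition a graph whose vertices are the blocks and whose $m$ edges are these pairs. Suppose it has $P$ vertices and $P_0$ connected components. Then $P\le m$. Also $P_0\le m/2$, because a component with only one edge is of one of the two excluded kinds.

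Momentum is conserved at each vertex, so the momenta on a spanning forest are determined by the others. At most $M^{m-P+P_0}$ choices of momenta contribute. By Eq. (4.6) and $M\le CV$, the partition contributes at most
$$C\,\frac{M^{m-P+P_0}\,V^Pk^{2m}}{(MVk^2)^m}=CM^{P_0-P}V^{P-m}\le CM^{P_0-m}\le CM^{-m/2}\le Ck^m.$$

*The case $r=4$.* Take $b=0$. By convexity it suffices to bound the expression in which the average over $Q$ is replaced by a single $q$, and Eq. (4.4) holds for that expression too. All momenta are then $\pm q$, so only blocks of even size $d$ contribute. Assign to each block its share $(Nq^2)^{-d/2}$ of the normalization.

The $2m$ second differences occupy nonoverlapping intervals, so a block with $d=2$ gives $O(k^2)$. By Eq. (4.6), a block with $d\ge4$ gives $O(V^{1-d/2})$, which is $O(k^d)$ because $V=k^{-5}$. Every partition therefore gives $O(k^{2m})$.

Combining the three cases with Eq. (4.9), we arrive at
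$$\boxed{\langle\xi^m\rangle\le Ck^m,\qquad \xi_j=\Big|S_1(j)-h+\frac{h^2}{\beta}\Big|+\Big|S_2(j)-\frac{2h^2}\beta\Big|+S_4(j)^{1/2}.} \tag{4.10}$$

## 5. Spectral counting function

We now work in the sector with exactly $N$ particles. Fix $0<\epsilon<1/5$, take $m\ge2/\epsilon$, and put
$$\eta=kV^\epsilon,\qquad\mu_j=\mathcal N_{E_j}.$$
By Eqs. (3.8) and (3.11), $\mu_j$ is at most $CV$ times the grand canonical probability of the state $j$. Hence
$$\sum_j\mu_j\xi_j^m\le CVk^m. \tag{5.1}$$

### 5.1. Regular levels

Let $K'_{jl}=K_{jl}$ if $|\omega_{jl}|\le1$, and $K'_{jl}=0$ otherwise. This matrix is still symmetric. Define
$$\sigma_r(j)=\sum_lK'_{jl}\,\omega_{jl}^r.$$
Let $\chi$ be the indicator of $|\omega|\le1$ and $y=1-e^{-h\omega}$. For all real $\omega$,
$$|h\omega\chi-y-\tfrac12y^2|+|h^2\omega^2\chi-y^2|\le C|y|^3,\qquad\omega^4\chi\le Cy^4.$$
For $|\omega|\le1$ this is Taylor's theorem, and for $|\omega|>1$ it holds because $|y|\ge1-e^{-h}$. The Schwarz inequality gives $\sum_lK_{jl}|y_{jl}|^3\le(S_2S_4)^{1/2}\le C(\xi_j+\xi_j^2)$. Therefore
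$$|\sigma_1(j)-1|+|\sigma_2(j)-2/\beta|+\sigma_4(j)^{1/2}\le C(\xi_j+\xi_j^2).$$

Call $j$ *regular* if $\xi_j\le\eta$. For regular levels,
$$\sigma_1=1+O(\eta),\qquad\sigma_2=2/\beta+O(\eta),\qquad\sigma_4=O(\eta^2). \tag{5.2}$$
For the others, Eq. (5.1) gives
$$\sum_{j\text{ irregular}}\mu_j\big(1+|\sigma_1(j)|+\sigma_2(j)\big)\le C\eta^{-m}\sum_j\mu_j\xi_j^m\le CV^{1-m\epsilon}\le C\eta. \tag{5.3}$$
We will often use that $\mathcal N_E\le\mu_j$ when $E_j\le E$.

### 5.2. Balance across an energy

Define
$$J(E)=\sum_{E_j\le E<E_l}K'_{jl}\,\omega_{jl},\qquad\Psi(E)=\sum_{E_j\le E<E_l}K'_{jl}\,\omega_{jl}^2.$$
These are finite sums. Since $K'_{jl}\omega_{jl}$ is antisymmetric, $J(E)=\sum_{E_j\le E}\sigma_1(j)$. Equations (5.2) and (5.3), together with $F\le C$, give
$$\mathcal N_E|J(E)-\Omega(E)|\le C\eta,\qquad\mathcal N_EJ(E)\le C. \tag{5.4}$$

For $E<E'$ we also have
$$\Big|\frac12\sum_{E<E_j\le E'}\sigma_2(j)-\int_E^{E'}J(x)\,dx\Big|\le\frac{\Psi(E)+\Psi(E')}2. \tag{5.5}$$
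To prove this, let $\mathbf 1$ be the indicator of $(E,E']$. A pair with $E_j<E_l$ contributes to the difference on the left the amount
$$K'_{jl}\,\omega_{jl}\Big[\omega_{jl}\frac{\mathbf 1(E_j)+\mathbf 1(E_l)}2-\int_{E_j}^{E_l}\mathbf 1(x)\,dx\Big].$$
The bracket is the error of the trapezoidal rule. Each of the two jumps of $\mathbf 1$ contributes at most $\omega_{jl}/2$ in absolute value if it lies in $[E_j,E_l)$, and nothing otherwise. This gives Eq. (5.5).

### 5.3. Absence of bunching

For $\eta\le\delta\le1$, let
$$\Theta=\sup_E\sum_{E<E_j\le E+\delta}\mu_j.$$
This is finite because $Z_N<\infty$. We split $\mathcal N_E\Psi(E)$ into three parts.

- Pairs with $\omega_{jl}\le\delta$ contribute at most $\delta\,\mathcal N_EJ(E)\le C\delta$.
- Pairs with irregular $j$ contribute at most $C\eta$, by Eq. (5.3).
- In the remaining pairs, $j$ is regular and $E_j\in(E-(i+1)\delta,E-i\delta]$ for some integer $i\ge0$. Then $\omega_{jl}\ge\max(1,i)\delta$, so the sum over $l$ is at most $\sigma_4(j)/(\max(1,i)\delta)^2$. Summing over $j$ and $i$ gives at most $C\eta^2\delta^{-2}\Theta$.

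Hence, with constants independent of $\delta$,
$$\mathcal N_E\Psi(E)\le C\delta+C\eta^2\delta^{-2}\Theta. \tag{5.6}$$

Now take $E'=E+\delta$ in Eq. (5.5). For large $V$, regular levels have $\sigma_2\ge1/\beta$. Equations (5.3), (5.4) and (5.6) therefore imply
$$\Theta\le C\delta+C\eta^2\delta^{-2}\Theta.$$
Choose $\delta$ to be a fixed multiple of $\eta$, so large that the last coefficient is at most $1/2$. We conclude that
$$\Theta\le C\eta,\qquad\mathcal N_E\Psi(E)\le C\eta\quad\text{for all }E. \tag{5.7}$$

### 5.4. Removal of the smoothing

Insert Eqs. (5.2)–(5.4) and (5.7) into Eq. (5.5). For $E\le E'\le E+1$ we obtain
$$\Omega(E')-\Omega(E)-\beta\int_E^{E'}\Omega(x)\,dx=R(E'),\qquad|R(E')|\le C\eta/\mathcal N_E.$$
The solution of this integral equation is
$$\Omega(E')=e^{\beta(E'-E)}\Omega(E)+R(E')+\beta\int_E^{E'}e^{\beta(E'-x)}R(x)\,dx.$$
Thus $|F(E')-F(E)|\le C\eta$. Iteration gives $|F(E')-F(E)|\le C\eta(1+|E'-E|)$ for all $E$ and $E'$. Since $\varphi$ decays rapidly, $|F-F*\varphi|\le C\eta$.

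Define the entropy per particle by
$$Ns=Vp+\beta\bar E-N\ln z. \tag{5.8}$$
Equation (3.13) now yields the unsmoothed counting function:
$$\boxed{\Omega(E)=\frac{e^{Ns+\beta(E-\bar E)}}{2\pi\beta V\sqrt{\mathcal D}}\Big[1+O(N^{-1/5+\epsilon})\Big],\qquad|E-\bar E|\le N^{1/4}.} \tag{5.9}$$

## 6. Energy eigenvalue

Suppose that $\beta$ and $z$ satisfy Eq. (3.10) and $Ns=\ln n$. Put
$$E_*=\bar E+\beta^{-1}\ln(2\pi\beta V\sqrt{\mathcal D}).$$
For a sufficiently large constant $C$, Eq. (5.9) gives $\Omega(E_*-C\eta)<n<\Omega(E_*+C\eta)$. Hence
$$E_n=E_*+O(N^{-1/5+\epsilon}). \tag{6.1}$$
It remains to show that such $\beta$ and $z$ exist, and to eliminate them.

Let $\rho=N/V=1/v$ and $T=1/\beta$. For small $\rho$, the equation $\rho=z\partial_zp$ has an analytic solution $z=\rho\lambda^3(1+O(\rho))$. The free energy per particle is
$$f=T(\ln z-p/\rho)=T[\ln(\rho\lambda^3)-1]+g(T),\qquad g(T)=T\sum_{l\ge2}\frac{B_l(T)}{l-1}\rho^{l-1}. \tag{6.2}$$
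The $B_l$ are the quantum virial coefficients, beginning with $B_2=-\lambda^3b_2$ and $B_3=\lambda^6(4b_2^2-2b_3)$. By section 3.2, $g$ is analytic and $O(\rho)$ in a complex neighborhood of the temperature interval. Differentiation at fixed $\rho$ gives $s=-\partial_Tf$ and $e:=\bar E/N=f+Ts$.

Introduce the variable
$$T_0=4\pi\exp(-5/3)\,\rho^{2/3}\,n^{2/3N}. \tag{6.3}$$
Let $T_0\in[T_1,T_2]$ and take $I=[1/(2T_2),\,2/T_1]$. With $x=\ln(T/T_0)$, the condition $Ns=\ln n$ becomes
$$x=\tfrac23\,g'(T_0\exp x). \tag{6.4}$$

Replace $g$ by $tg$. By Rouché's theorem, Eq. (6.4) has a unique small solution, analytic for $|t|<c/\rho$. For small $\rho$ this disc contains $t=1$, where the solution is real and $T=T_0+O(\rho)$. This proves the existence of $\beta$ and $z$.

The energy $e$ is the stationary value in $T$ of $\frac32T[1-\ln(T/T_0)]+tg(T)$. It follows that $de/dt=g(T)$, and Lagrange's inversion formula gives
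$$\frac{de}{dt}=g(T_0)+\sum_{r\ge1}\frac{(2t/3)^r}{r!}(T\partial_T)^{r-1}\big[Tg'(T)^{r+1}\big]_{T=T_0}.$$
Integrating from $t=0$ to $t=1$, we find
$$\boxed{e(s,v)=\frac32T_0+g(T_0)+\sum_{r\ge2}\frac{(2/3)^{r-1}}{r!}(T\partial_T)^{r-2}\big[Tg'(T)^r\big]_{T=T_0}.} \tag{6.5}$$
By Cauchy's estimate, the $r$-th term is $O((C\rho)^r)$.

The determinant $\mathcal D$ can also be expressed through $e$. Write $\zeta=\ln z$. From $p_\zeta=\rho$, $p_\beta=-\rho e$, $f_v=-Tp$ and $e_s=T$, we get
$$p_{\zeta\zeta}=\frac{T\rho^3}{f_{vv}},\qquad p_{\beta\beta}-\frac{p_{\beta\zeta}^2}{p_{\zeta\zeta}}=\frac{\rho T^3}{e_{ss}},\qquad f_{vv}=e_{vv}-\frac{e_{sv}^2}{e_{ss}}.$$
Hence $\mathcal D=\rho^4T^4/(e_{ss}e_{vv}-e_{sv}^2)$. Substitution into Eq. (6.1) completes the proof of the main result.

**Theorem.** *Let $u$ satisfy the assumptions of section 2.1, and let $0<T_1<T_2$. There is $\rho_0>0$ such that the following holds for bosons and for fermions, for every $\rho_1\in(0,\rho_0)$ and every $\epsilon>0$. As $N\to\infty$, uniformly over all $V$ and $n$ with $\rho_1\le N/V\le\rho_0$ and $T_1\le T_0\le T_2$,*
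$$\boxed{E_n=Ne+T\ln\frac{2\pi NT}{v\sqrt{e_{ss}e_{vv}-e_{sv}^2}}+O(N^{-1/5+\epsilon}).} \tag{6.6}$$
*Here $e$ is the convergent series (6.5), evaluated at $s=N^{-1}\ln n$ and $v=V/N$, and $T=e_s$.*

If we formally set $g=0$, the main terms become $\frac32NT_0+T_0\ln(\sqrt6\,\pi N)$. By Stirling's formula, this agrees up to $o(1)$ with the ideal-gas term of Ref. [1],
$$4\pi V^{-2/3}\big[N!\,\Gamma(\tfrac32N+1)\,n\big]^{2/3N}.$$
The function $g$ adds exchange and interaction effects to all orders.

The result also describes the local structure of the spectrum. In the stated range, consecutive levels are separated by $O(N^{-1/5+\epsilon})$. By Eq. (5.9), a window of width $N^{-b}$ with $0<b<1/5$ contains $\beta N^{-b}\Omega(E)(1+o(1))$ levels.

Under these assumptions the error cannot decay faster than a power. For $u=0$ every level is a multiple of $(2\pi/L)^2$, while the main terms of Eq. (6.6) increase with $n$ in exponentially small steps. The error is therefore not uniformly $o(N^{-2/3})$.

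## 7. Soft-sphere gas

Let $u(x)=v_0>0$ for $|x|\le D$, and $u(x)=0$ otherwise. After a choice of the length unit, this potential satisfies our assumptions for every $v_0$, including the hard-sphere case $v_0=\infty$. The energy function in Eq. (6.6) begins with
$$e=\frac32T_0+\rho\,T_0B_2(T_0)+\rho^2T_0\Big[\frac12B_3+\frac13\big(\partial_T(TB_2)\big)^2\Big]_{T=T_0}+O(\rho^3). \tag{7.1}$$
Truncating here costs $O(N\rho^3)$ in $E_n$. The vanishing error in Eq. (6.6) refers to the full series.

The potential has no bound states, so the Beth–Uhlenbeck formula [19] reads
$$B_2=-\lambda^3\Big[\frac{\varsigma}{2^{5/2}}+\frac{2^{3/2}}\pi\sum_l(2l+1)\int_0^\infty\exp(-2\beta q^2)\,\delta_l'(q)\,dq\Big]. \tag{7.2}$$
The sum runs over even $l$ for bosons and odd $l$ for fermions. Matching the radial solutions of $-2\nabla^2+u$ at $|x|=D$ gives the phase shifts
$$\tan\delta_l=\frac{q\,j_l'(qD)\,j_l(\tilde qD)-\tilde q\,j_l(qD)\,j_l'(\tilde qD)}{q\,y_l'(qD)\,j_l(\tilde qD)-\tilde q\,y_l(qD)\,j_l'(\tilde qD)},\qquad\tilde q^2=q^2-\frac{v_0}2, \tag{7.3}$$
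where $j_l$ and $y_l$ are the spherical Bessel functions.

**Hard-sphere case.** For $v_0=\infty$, Eq. (7.3) is replaced by $\tan\delta_l=j_l(qD)/y_l(qD)$.

**Weak-potential case.** First-order perturbation of the two-particle partition function gives
$$TB_2=-\frac{\varsigma\,T\lambda^3}{2^{5/2}}+\frac{v_0}2\Big[\frac{4\pi D^3}3+4\pi\varsigma\int_0^Dr^2\exp(-Tr^2/2)\,dr\Big]+O(v_0^2). \tag{7.4}$$
The first term in the bracket contributes $2\pi D^3v_0N^2/(3V)$ to $E_n$. To leading order in $N$, this is the shift $c_1/c_0$ of Ref. [1] with its step functions set equal to one. The two terms containing $\varsigma$ do not appear there, and each contributes to $E_n$ at order $N$.

## 8. Conclusions and outlook

We have obtained the individual energy levels of a dilute interacting Bose or Fermi gas from a convergent cluster expansion, with an absolute error which vanishes in the thermodynamic limit. The partition function near real temperatures supplies the smoothed counting function. The slow motion of long density waves then removes the smoothing.

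The result concerns levels of fixed entropy per particle. It does not cover the ground state or the limit $n\to\infty$ at fixed $N$. The proof uses periodic boundary conditions and a finite interaction range, and it gives no numerical value for $\rho_0$.

The exponent $1/5$ comes from balancing the size $k$ of the energy transfers against the fluctuation $(Vk^3)^{-1/2}$ of the average over density modes. We do not claim that it is optimal. The best exponent for the whole class of potentials lies between $1/5$ and $2/3$.

## References

1. H.-D. Li, S.-L. Li, Y.-J. Chen, W.-D. Li and W.-S. Dai, Energy spectrum of interacting gas: cluster expansion method, arXiv:2204.04205.
2. W.-S. Dai and M. Xie, The number of eigenstates: counting function and heat kernel, JHEP 02 (2009) 033.
3. C.-C. Zhou and W.-S. Dai, Calculating eigenvalues of many-body systems from partition functions, arXiv:1712.03840.
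4. H. Tasaki, On the local equivalence between the canonical and the microcanonical ensembles for quantum spin systems, arXiv:1609.06983.
5. C. G. Darwin and R. H. Fowler, On the partition of energy, Phil. Mag. 44 (1922) 450.
6. H. A. Bethe, An attempt to calculate the number of energy levels of a heavy nucleus, Phys. Rev. 50 (1936) 332.
7. A. Y. Khinchin, *Mathematical Foundations of Quantum Statistics*, Graylock Press, 1960.
8. C. Echter, G. Maier, J.-D. Urbina, C. Lewenkopf and K. Richter, Many-body density of states of bosonic and fermionic gases: a combinatorial approach, arXiv:2409.08696.
9. Q. Hummel, J. D. Urbina and K. Richter, Partial fermionization: spectral universality in 1D repulsive Bose gases, arXiv:1902.08674.
10. D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969.
11. F. G. S. L. Brandão and M. Cramer, Equivalence of statistical mechanical ensembles for non-critical quantum systems, arXiv:1502.03263.
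12. T. Kuwahara and K. Saito, Gaussian concentration bound and ensemble equivalence in generic quantum many-body systems including long-range interaction, arXiv:1906.10872.
13. M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra and M. Scandi, A Berry–Esseen bound for quantum lattice systems, arXiv:2605.03829.
14. J. Ginibre, Some applications of functional integration in statistical mechanics, in *Statistical Mechanics and Quantum Field Theory*, Gordon and Breach, 1971.
15. S. Poghosyan and D. Ueltschi, Abstract cluster expansion with applications to statistical mechanical systems, arXiv:0811.4281.
16. R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models, Commun. Math. Phys. 103 (1986) 491.
17. E. L. Pollock and D. M. Ceperley, Path-integral computation of superfluid densities, Phys. Rev. B 36 (1987) 8343.
18. E. M. Harrell II and J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, Trans. Amer. Math. Soc. 349 (1997) 1797; Trace identities for commutators, with applications to the distribution of eigenvalues, arXiv:0903.0563.
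19. E. Beth and G. E. Uhlenbeck, The quantum theory of the non-ideal gas. II, Physica 4 (1937) 915.
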